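\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.75]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\numberwithin{equation}{section}

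\title{Well-posedness in $L^1$ for stochastic evolution equations\\
  with a translation-invariant accretive drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove existence, uniqueness, comparison, and stability in $L^1$
  for stochastic evolution equations on the torus whose drift is the
  sum of a maximal monotone graph and of an abstract nonlinear
  accretive operator that conserves mass and commutes with
  translations. This gives a stochastic counterpart of the
  Crandall-Liggett theorem for spatially homogeneous equations. The
  operator may be local or nonlocal. It is prescribed on smooth
  functions only, where it has to satisfy mild continuity conditions,
  and no growth, coercivity, or range condition is imposed. The noise
  coefficient is $1/2$-H\"older continuous in the unknown, and it may
  also depend on the space variable if the operator satisfies a bound
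  of Lipschitz type. The main tool is a Kato inequality for a smoothed
  sign function, which is deduced from accretivity without using any
  formula for the operator.
\end{abstract}


\section{Introduction}
We study stochastic evolution equations on the torus
$\T:=\R^d/\mathbb{Z}^d$ of the form
\begin{equation}
  \label{eq:0}
  dX + AX\,dt + \beta(X)\,dt \ni \sigma(x,X)\,dW, \qquad X(0)=X_0,
\end{equation}
where $A:C^\infty(\T)\to L^1(\T)$ is a nonlinear operator that is
accretive in $L^1(\T)$, vanishes on constants, and commutes with
translations, $\beta$ is an everywhere defined maximal monotone graph,
and $W$ is a cylindrical Wiener process. The hypotheses are listed in
\S\ref{sec:ass}.

For a linear coercive operator $A$, Marinelli and Scarpa
\cite{MS18,MS20} solved equations of this shape with no bound on the
growth of $\beta$. In the introduction to \cite{MS20} they contrast
such results with the deterministic situation, where an arbitrary
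$m$-accretive drift can be treated, and they describe a general
stochastic theory as out of reach. The question is particularly
relevant in $L^1$, the space in which conservation laws and nonlinear
convection-diffusion operators are accretive. Gess and Hofmanov\'a
\cite{GH} likewise point out that no stochastic analogue of the
Crandall-Liggett theory \cite{CL} in $L^1$ had been found. Some
restriction is unavoidable: there is a linear $m$-accretive operator
on $L^1(\T)$ for which \eqref{eq:0} has no solution even with
$\beta=0$ and $\sigma=1$ (Remark~\ref{rmk:no}).

The purpose of this work is to provide such a theory for spatially
homogeneous operators. Our main result, Theorem~\ref{thm:main}, states
that \eqref{eq:0} has a unique solution for every integrable initial
datum, that its paths are continuous in $L^1(\T)$, and that the
solution map is an order-preserving contraction in mean. Besides weak
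continuity, the only further hypothesis on $A$ concerns the difference
$A(v+k)-Av$, for smooth $v$ and constant $k$, measured in a norm of
order $-1$. If $\sigma$ does not depend on $x$, this difference only
has to vanish as $k\to0$, uniformly on Lipschitz-bounded sets and at
no particular rate. If $\sigma$ depends on $x$, we need a bound that
is linear in $k$. No range condition is assumed. We show along the way
that $A$ has exactly one $m$-accretive extension, and we obtain the
solution from the Yosida approximations of this extension. Solutions
also depend continuously on $A$ and $\sigma$ (Theorem~\ref{thm:TK}).

For instance, when $\sigma$ does not depend on $x$ one may take
$Av=-\dv F(v,\nabla v)$ with \emph{any} locally Lipschitz flux $F$
that is monotone in the gradient, and one may add nonlinear nonlocal
convection and diffusion terms. Space-dependent noise is allowed,
among others, for anisotropic degenerate parabolic-hyperbolic
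equations, for the relativistic heat equation, and for fluxes that
grow exponentially or with an exponent depending on the unknown.

\medskip

Let us describe the closest earlier work.

The variational theory \cite{KR,Pard} needs monotonicity in a Hilbert
space, together with coercivity and growth bounds. The growth bounds
were removed for semilinear equations in \cite{MS18,MS20}, and for
fluxes depending on the gradient alone in \cite{MSdiv}. In $L^1$ the
theory has advanced one class of equations at a time: conservation
laws \cite{DV,FN}, degenerate parabolic-hyperbolic equations
\cite{DHV,GH}, porous media equations \cite{DGG}, their fractional
versions \cite{BKV}, and $p$-Laplace equations \cite{SZ}. In the
deterministic case, too, uniqueness of entropy solutions has been
proved by arguments tailored to the operator (see, e.g.,
\cite{ACM,BT,Car,CP}). We are not aware of a previous well-posedness
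theorem with nonlinear noise for an abstract class of operators of
this kind, nor for a general flux $F(v,\nabla v)$. On the other hand,
our result does not contain all those just cited. We do not treat
boundary conditions or the general noise operators of \cite{MS20}, and
operators that fail to map smooth functions to $L^1$, such as that of
fast diffusion, are excluded.

The obstacle to an abstract argument is easy to describe. Accretivity
gives information on $\sgn(u-v)$, whereas It\^o's formula needs a
smoothed sign, that is, an average of the functions $\sgn(u-v-k)$. The
resulting error is usually computed from the explicit form of $A$. We
compare the solution instead with the smooth functions whose graphs
are the level sets of \emph{its own} mollified kinetic function. The
leading term then has a sign, by the maximum principle, and the error
involves only the action of $A$ on these smooth functions
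(Proposition~\ref{prop:kato}).

Several ingredients are borrowed. Our notion of solution is modelled
on the integral solutions of B\'enilan \cite{Ben} and on the
dissipative solutions of Portilheiro \cite{Por} (see also \cite{PS}).
The reduction of Young measures goes back to DiPerna \cite{DiP}, and
the use of a quadratic functional of the mollified kinetic function to
Perthame \cite{Per} and, with noise, to \cite{DV}. The level-set point
of view is suggested by Brenier's $L^2$ formulation of conservation
laws \cite{Bre}. The construction of the resolvent adapts the minimax
proof of the extension theorem for monotone sets \cite{DF}, and
H\"older noise is handled by averaging over scales, as done by Yamada
and Watanabe \cite{YW}.

\medskip

The plan is the following. Hypotheses, definition of solution, and
main result are in \S\ref{sec:ass}. The generalized Kato inequality is
proved in \S\ref{sec:kato}. In \S\ref{sec:uniq} we combine it with an
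It\^o formula to show that all approximate solutions converge, which
gives uniqueness. Existence is established in \S\ref{sec:ex} and
continuous dependence in \S\ref{sec:dep}. The last section contains
examples.


\section{Assumptions and preliminaries}
\label{sec:ass}
\subsection{Notation and terminology}
We write $L^p$ for $L^p(\T)$, $\norm{\cdot}_p$ for its norm, and
$\ip{f}{g}:=\int_\T fg$. The space $\cD:=C^\infty(\T)$ carries its
Fr\'echet topology, in which bounded sets are relatively compact. We
set $\sgn 0:=0$. For a function $g$ on $\T\times\R$, primes denote
derivatives in the second variable, $\nabla$ is the gradient in the
first, and $g(u)$ stands for $x\mapsto g(x,u(x))$.

A graph in $L^1\times L^1$ is accretive if
$\norm{u-\bar u}_1\le\norm{u-\bar u+\lambda(f-\bar f)}_1$ for all its
elements $(u,f)$, $(\bar u,\bar f)$ and all $\lambda>0$. It is
$m$-accretive if, moreover, for each $\lambda>0$ the functions
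$u+\lambda f$ exhaust $L^1$. Differentiation at $\lambda=0$ shows that
in an accretive graph
\begin{equation}
  \label{eq:acc}
  \ip{f-\bar f}{\sgn(u-\bar u)}\ge0
  \quad\text{whenever $\{u=\bar u\}$ is negligible.}
\end{equation}

A Young measure is a measurable family $(\nu_x)_{x\in\T}$ of
probability measures on $\R$. We identify it with the measure
$\nu=\nu_x(dr)\,dx$, and we always assume $\int\abs{r}\,d\nu<\infty$.
A function $u\in L^1$ defines the Young measure
$\delta_u:=(\delta_{u(x)})_{x\in\T}$.

Constants hidden in $\lesssim$ and $\eqsim$ depend only on $d$, on the
time horizon, on the constant of linear growth of the noise, and on
the auxiliary functions fixed in \S\ref{sec:kato}. Constants written
$C_N$ or $c_N$ may also depend on $N$, $A$, and $\sigma$.

\subsection{Assumptions}
\label{ssec:ass}
The operator $A:\cD\to L^1$ always satisfies the following conditions:
\begin{itemize}
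\item[(i)] $A$ is accretive in $L^1$ and vanishes on constant
  functions;
\item[(ii)] $A$ commutes with the translations of $\T$;
\item[(iii)] if $v_n\to v$ in $\cD$, then $Av_n\to Av$ weakly in
  $L^1$.
\end{itemize}
By (iii) and the theorems of Pettis and Dunford-Pettis, $A$ is Borel
measurable and maps compact sets to uniformly integrable sets. By (i)
and \eqref{eq:acc}, $\ip{Av}{\sgn(v-k)}\ge0$ for almost every
$k\in\R$. Taking first $k$ outside the range of $v$, and then
integrating in $k$, we get
\begin{equation}
  \label{eq:max}
  \int_\T Av=0, \qquad \ip{Av}{h(v)}\ge0
\end{equation}
for every function $h$ that is $C^1$ and nondecreasing on the range of
$v$. In particular, $\cE(v):=\ip{Av}{v}\ge0$.

Two conditions on the effect of adding a constant will be considered.
In both, $v,\psi\in\cD$.
\begin{itemize}
\item[(C1)] For every $R>0$ there is a nondecreasing function
  $\omega_R$, with $\omega_R(0+)=0$, such that
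  \[
    \abs[\big]{\ip{A(v+k)-Av}{\psi}}
    \le\omega_R(\abs{k})\norm{\nabla\psi}_1
  \]
  whenever $\norm{v}_\infty+\norm{\nabla v}_\infty\le R$ and
  $\abs{k}\le1$.
\item[(C2)] For every $R>0$ there is a constant $L_R$ such that
  \[
    \abs[\big]{\ip{A(v+k)-Av}{\psi}}\le L_R\,k
    \Bigl(1+\norm{\nabla v}_1+\max_{0\le h\le k}\cE(v+h)\Bigr)
    \norm{\nabla\psi}_\infty
  \]
  whenever $\norm{v}_\infty\le R$ and $0\le k\le1$.
\end{itemize}

The graph $\beta\subset\R\times\R$ is maximal monotone, with domain
$\R$ and $0\in\beta(0)$. It is therefore bounded on bounded sets.

The process $W$ is a cylindrical Wiener process on a separable Hilbert
space $U$, defined on a stochastic basis
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ that satisfies the usual
conditions. We put $\Omega_T:=\Omega\times(0,T)\times\T$. The function
$\sigma:\T\times\R\to U$ satisfies
$\abs{\sigma(x,r)}\lesssim1+\abs{r}$ and, for every $R>0$,
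\begin{equation}
  \label{eq:sig}
  \abs{\sigma(x,r)-\sigma(\bar x,\bar r)}^2
  \le C_R\bigl(\abs{x-\bar x}^2+\abs{r-\bar r}\bigr),
  \qquad \abs{r},\abs{\bar r}\le R.
\end{equation}
Finally, we assume throughout that \emph{either \textup{(C1)} holds
and $\sigma$ does not depend on $x$, or \textup{(C2)} holds}.

\smallskip

Solutions will be defined through their distances from smooth
functions, averaged so that It\^o's formula becomes meaningful.
\begin{defi}
  A test measure is a finite positive Borel measure $\pi$ on $\cD$,
  with compact support, such that
  $(x,r)\mapsto\int\sgn(r-v(x))\,\pi(dv)$ is of class $C^\infty$. For
  $u\in L^1$ we set
  \[
    \eta_\pi(x,r):=\int\abs{r-v(x)}\,\pi(dv), \qquad
    Q_\pi(u):=\int\ip{Av}{\sgn(u-v)}\,\pi(dv).
  \]
  A family of test measures is bounded if the supports lie in a fixed
  compact set and the numbers $\pi(\cD)$ and $\sup\eta_\pi''$ are
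  bounded.
\end{defi}
The smooth function in the definition is $\eta_\pi'$. Thus $v(x)$ has
no atoms under $\pi$, and $\eta''_\pi\ge0$ has compact support. By
Fubini's theorem, $Q_\pi(u)=\int_\T q_\pi(u)$, where
\[
  q_\pi(x,r):=\int\sgn(r-v(x))\,Av(x)\,\pi(dv)
\]
is continuous in $r$ and dominated by an integrable function of $x$.
For a Young measure $\nu$ we put $Q_\pi(\nu):=\int q_\pi\,d\nu$.

The simplest test measures live on constant functions. If $h$ is
smooth and convex, $h''$ has compact support, and
$h'(-\infty)=-h'(+\infty)$, then
\begin{equation}
  \label{eq:const}
  \pi(dk)=\tfrac12h''(k)\,dk \quad\text{gives}\quad
  \eta_\pi'=h', \quad Q_\pi=0.
\end{equation}

\begin{lemma}
  \label{lm:Q}
  \emph{(a)} If $(u,f)$ belongs to an accretive extension of $A$, then
  $\ip{f}{\eta_\pi'(u)}\ge Q_\pi(u)$ for every test measure $\pi$.

  \emph{(b)} For every bounded family $\Pi$ there is a continuous
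  function $\varpi$ on $[0,1]$, with $\varpi(0)=0$, such that
  \[
    \abs{Q_\pi(u)-Q_\pi(\bar u)}
    \le\varpi\bigl(\norm{\,\abs{u-\bar u}\wedge1}_1\bigr)
    \qquad\forall\pi\in\Pi,\quad u,\bar u\in L^1.
  \]
\end{lemma}
\begin{proof}
  (a) By Fubini's theorem, $\{u=v\}$ is negligible for $\pi$-almost
  every $v$, so it suffices to integrate \eqref{eq:acc}.

  (b) We use $\abs{Av}\le M+\abs{Av}\ind{\abs{Av}>M}$. By uniform
  integrability, the second term contributes at most $\eps(M)$, with
  $\eps(M)\to0$ as $M\to\infty$. For the first one, monotonicity of
  the sign gives
  \[
    \int\abs{\sgn(u-v)-\sgn(\bar u-v)}\,\pi(dv)
    =\abs{\eta_\pi'(u)-\eta_\pi'(\bar u)}
    \le C_\Pi\bigl(\abs{u-\bar u}\wedge1\bigr).
  \]
  Hence we may take $\varpi(t):=\inf_M(\eps(M)+C_\Pi Mt)$.
\end{proof}

Part (a) shows that a process solving \eqref{eq:0} in the strong sense
in $L^2$, for any accretive extension of $A$, satisfies the inequality
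below by It\^o's formula.
\begin{defi}
  \label{def:sol}
  A pair $(X,\xi)$ of $L^1$-valued progressive processes is admissible
  if $X$ has continuous paths and $X,\xi\in L^1(\Omega_T)$. It is an
  integral solution to \eqref{eq:0} if, in addition, $X(0)=X_0$,
  $\xi\in\beta(X)$ a.e.\ in $\Omega_T$, and for every test measure
  $\pi$, almost surely for all $s\le t$,
  \begin{equation}
    \label{eq:sol}
    \begin{split}
      &\int_\T\eta_\pi(X(t))-\int_\T\eta_\pi(X(s))
      +\int_s^t\bigl(Q_\pi(X)+\ip{\xi}{\eta_\pi'(X)}\bigr)\,d\tau\\
      &\hspace{4em}\le\frac12\int_s^t
      \ip[\big]{\eta_\pi''(X)}{\abs{\sigma(X)}^2}\,d\tau
      +\int_s^t\ip{\eta_\pi'(X)}{\sigma(X)}\,dW.
    \end{split}
  \end{equation}
\end{defi}
The last integrand is $U$-valued and bounded by a multiple of
$1+\norm{X}_1$, so its integral is a real continuous local martingale.
We can now state the main result.

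\begin{thm}
  \label{thm:main}
  For every $X_0\in L^1(\Omega,\cF_0;L^1)$, equation \eqref{eq:0} has
  an integral solution $(X,\xi)$, and $X$ is unique up to
  indistinguishability. If $\bar X$ corresponds to the initial datum
  $\bar X_0$, then
  \begin{equation}
    \label{eq:contr}
    \E\norm[\big]{(X(t)-\bar X(t))^+}_1
    \le\E\norm[\big]{(X_0-\bar X_0)^+}_1 \qquad\forall t\in[0,T].
  \end{equation}
  Moreover, $A$ has a unique $m$-accretive extension in $L^1$, and the
  solutions to the corresponding Yosida-regularized equations
  \eqref{eq:yos} converge to $X$ in $C([0,T];L^1)$ in probability.
\end{thm}


\section{A generalized Kato inequality via level sets}
\label{sec:kato}
In this section we attach to every Young measure $\nu$ a test measure
$\pi_\nu$, and we prove that $Q_{\pi_\nu}(\nu)$ is almost nonnegative.

Some auxiliary functions are needed, all of them smooth and even. Let
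$\rho_1$ and $\theta_1$ be probability densities supported in the unit
balls of $\R^d$ and $\R$. Let $\zeta_1:\R\to[0,1]$ be equal to one on
$[-1,1]$ and positive exactly on $(-2,2)$, with
$\abs{\zeta_1'}\le2$. Let $G_1$ be convex, with $G_1(0)=0$, such that
$G_1''$ is positive exactly on $(-4,4)$ and $G_1''\ge3$ on $[-2,2]$.
We put $m_0:=G_1'(2)$ and $m:=G_1'(4)$. For $N\ge1$ and
$\ell,\delta\in(0,1/4]$ we define
\[
  \rho_\ell:=\ell^{-d}\rho_1(\cdot/\ell),\quad
  \theta_\delta:=\delta^{-1}\theta_1(\cdot/\delta),\quad
  \zeta_N:=\zeta_1(\cdot/N),\quad G_N:=NG_1(\cdot/N),
\]
where $\rho_\ell$ is regarded as a function on $\T$. The subscripts
will mostly be omitted. Note that
\begin{equation}
  \label{eq:G}
  G''\ge\abs{\zeta'}+\frac1N\ \text{ on }[-2N,2N],\qquad
  \abs{G'(r)}\ge\ind{\abs{r}\ge N}\ge1-\zeta(r),\qquad
  G(r)\eqsim\abs{r}\wedge\frac{r^2}{N}.
\end{equation}
In particular, a family $(f_n)$ on a finite measure space is uniformly
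integrable if and only if $\sup_n\int G_N(f_n)\to0$ as $N\to\infty$.
We also set
\[
  S:=\theta*\sgn,\qquad\tilde S:=\theta*S,\qquad
  \tilde\rho:=\rho*\rho.
\]
Both $S$ and $\tilde S$ are odd and nondecreasing, and $S'=2\theta$.

\begin{lemma}
  \label{lm:lev}
  Let $\Psi\in C^\infty(\T\times\R)$ satisfy $\Psi(x,a)=G'(a)$ for
  $\abs{a}\ge2N$ and $\Psi'(x,a)>0$ for $\abs{a}\le2N$. For every
  $s\in(-m,m)$ there is a unique $V_s\in\cD$ with $\Psi(V_s)=s$. It is
  constant if $\abs{s}\ge m_0$, and $\abs{V_s}<2N$ otherwise. The
  image of Lebesgue measure under $s\mapsto V_s$ is a test measure
  $\pi$ with $\eta_\pi'=2\Psi$.
\end{lemma}
\begin{proof}
  Each $\Psi(x,\cdot)$ is a diffeomorphism of $(-4N,4N)$ onto $(-m,m)$
  that maps $\pm2N$ to $\pm m_0$. By the implicit function theorem,
  $V_s(x)$ is smooth in $(s,x)$. Its derivatives in $x$ are bounded in
  terms of the derivatives of $\Psi$ and of the minimum of $\Psi'$ on
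  $\T\times[-2N,2N]$, so the support is compact. Finally,
  \[
    \int_{-m}^m\sgn(a-V_s(x))\,ds
    =\int_{-m}^m\sgn(\Psi(x,a)-s)\,ds=2\Psi(x,a). \qedhere
  \]
\end{proof}

Given a Young measure $\nu$, let
\[
  Y_\nu(x,a):=\int\rho(x-y)\sgn(a-r)\,d\nu(y,r),\qquad
  Z_\nu(x,a):=\int\rho(x-y)S(a-r)\,d\nu(y,r).
\]
Both functions take values in $[-1,1]$, are nondecreasing in $a$, and
have gradients bounded by $\norm{\nabla\rho}_1\lesssim1/\ell$.
Moreover, $Z_\nu(x,\cdot)=\theta*Y_\nu(x,\cdot)$. By \eqref{eq:G},
\begin{equation}
  \label{eq:Psi}
  \Psi_\nu:=\zeta Z_\nu+G' \quad\text{satisfies}\quad
  \Psi_\nu'\ge\zeta Z_\nu'+1/N\ \text{ for }\abs{a}\le2N.
\end{equation}
Let $V_s$ be given by Lemma~\ref{lm:lev} for $\Psi_\nu$. We define
$\pi_\nu$ as the image of $\rho(z)\theta(k)\,dz\,dk\,ds$ under the map
\[
  \T\times\R\times(-m,m)\ni(z,k,s)\longmapsto V_s(\cdot-z)+k\in\cD,
\]
and we write $\eta_\nu:=\eta_{\pi_\nu}$. By the same lemma,
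\begin{equation}
  \label{eq:eta}
  \eta_\nu'(y,r)=2\iint\rho(x-y)\theta(a-r)\Psi_\nu(x,a)\,dx\,da
  =2\int\tilde\rho(y-\bar y)P(r,\bar r)\,d\nu(\bar y,\bar r),
\end{equation}
where
\[
  P(r,\bar r):=\int\theta(a-r)
  \bigl(\zeta(a)S(a-\bar r)+G'(a)\bigr)\,da.
\]
Each derivative of $\Psi_\nu$ is bounded independently of $\nu$.
Hence, by \eqref{eq:Psi}, for fixed $N,\ell,\delta$ the measures
$\pi_\nu$ form a bounded family of test measures.

The kernel $P$ is a smoothed sign function, up to a harmless
remainder.
\begin{lemma}
  \label{lm:P}
  One has $P(r,\bar r)=\tilde S(r-\bar r)+P_0(r,\bar r)$, where
  $\abs{P_0(r,\bar r)}\lesssim1\wedge\frac{1+\abs{r}}{N}$ and
  $bP_0(r,\bar r)\ge0$ for all $b\in\R$ with $br\ge0$. Furthermore,
  \[
    \abs[\big]{\partial_rP(r,\bar r)-2c(r,\bar r)}
    \lesssim\frac1N\ind{\abs{r}\le5N},\qquad
    c(r,\bar r):=\int\zeta(a)\theta(a-r)\theta(a-\bar r)\,da.
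  \]
\end{lemma}
\begin{proof}
  We have
  $P_0=\int\theta(a-r)\bigl[G'(a)-(1-\zeta(a))S(a-\bar r)\bigr]\,da$.
  By \eqref{eq:G}, the bracket is bounded by $2\abs{G'(a)}$ and its
  product with $a$ is nonnegative. This gives the bound on $P_0$, and
  the sign property for $\abs{r}\ge\delta$. If $\abs{r}<\delta$, then
  $P_0=\theta*G'(r)$, an odd nondecreasing function of $r$. For the
  last claim, integration by parts gives
  $\partial_rP-2c=\int\theta(a-r)\bigl(\zeta'(a)S(a-\bar r)
  +G''(a)\bigr)\,da$.
\end{proof}

The next estimate is the only place where (ii), (C1), and (C2) are
used. We set
\[
  \Gamma_\ell(\nu):=\int_{-3N}^{3N}\norm{\nabla Y_\nu(\cdot,a)}_1\,da.
\]
\begin{prop}
  \label{prop:kato}
  Every Young measure $\nu$ satisfies
  $Q_{\pi_\nu}(\nu)\ge-\gamma(\nu)$, where
  \[
    \gamma(\nu):=
    \begin{cases}
      C_N\,\ell^{-1}\omega_R(\delta),\quad
      R:=2N+N\norm{\nabla\rho}_1, & \text{under \textup{(C1)}},\\[2pt]
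      C_N\,\delta\ell^{-1}\bigl(1+\Gamma_\ell(\nu)\bigr),
      & \text{under \textup{(C2)}, if }\delta\le c_N\ell,
    \end{cases}
  \]
  for suitable constants $C_N,c_N>0$.
\end{prop}
\begin{proof}
  We drop the subscript $\nu$ from $Y$, $Z$, $\Psi$. By (ii) and the
  substitution $x=y-z$,
  \begin{align*}
    Q_{\pi_\nu}(\nu)
    &=\iiint\rho(z)\theta(k)\int\bigl(A(V_s+k)\bigr)(y-z)
      \sgn\bigl(r-V_s(y-z)-k\bigr)\,d\nu(y,r)\,dz\,dk\,ds\\
    &=-\int_{-m}^m\int\theta(k)\ip{A(V_s+k)}{Y(V_s+k)}\,dk\,ds.
  \end{align*}
  Only $\abs{s}<m_0$ contributes, since $A$ vanishes on constants. Fix
  such an $s$, write $V:=V_s$, and let $k_0\in[-\delta,\delta]$. As
  $\int\theta(k)Y(V+k)\,dk=Z(V)$, the contribution of $s$ equals
  $T_1-T_2$, with
  \[
    T_1:=-\ip{A(V+k_0)}{Z(V)},\qquad
    T_2:=\int\theta(k)\ip{A(V+k)-A(V+k_0)}{Y(V+k)}\,dk.
  \]

  We first show that $T_1$ has a sign. The identity $\Psi(V)=s$ says
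  that $-Z(V)=h(V)$, where $h:=(G'-s)/\zeta$ does not depend on $x$.
  On the range of $V$, which is a compact subinterval of $(-2N,2N)$,
  we thus have $\abs{h}\le1$, and therefore
  $h'=(G''-\zeta'h)/\zeta\ge1/N$ by \eqref{eq:G}. It follows from
  \eqref{eq:max} that
  \begin{equation}
    \label{eq:T1}
    T_1\ge\frac1N\,\cE(V+k_0)\ge0.
  \end{equation}

  To estimate $T_2$, note that
  $\nabla V_s=-(\zeta\nabla Z/\Psi')(V_s)$. By \eqref{eq:Psi}, and by
  the substitution $s=\Psi(x,a)$ in the integral, this yields
  \begin{equation}
    \label{eq:V}
    \abs{\nabla V}\le N\norm{\nabla\rho}_1,\qquad
    Z'(V)\abs{\nabla V}\le\norm{\nabla\rho}_1,\qquad
    \int\norm{\nabla V_s}_1\,ds
    =\iint\zeta\abs{\nabla Z}\,dx\,da\le\Gamma_\ell(\nu).
  \end{equation}
  Let $Y^\eps$ be the convolution of $Y$ with $\theta_\eps$ in the
  second variable, and put $\psi_k:=Y^\eps(V+k)\in\cD$. As $\eps\to0$,
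  $Y^\eps\to Y$ boundedly and everywhere. It is thus enough to bound,
  for all small $\eps$, the quantity $T_2^\eps$ obtained by writing
  $\psi_k$ in place of $Y(V+k)$. Since $(Y^\eps)'\ge0$, and since
  $\theta_\eps*Z'\to Z'$ uniformly, \eqref{eq:V} gives, for small
  $\eps$,
  \begin{equation}
    \label{eq:psi}
    \int\theta(k)\abs{\nabla\psi_k}\,dk
    \le\norm{\nabla\rho}_1+(\theta_\eps*Z')(V)\,\abs{\nabla V}
    \le3\norm{\nabla\rho}_1\qquad\text{everywhere on }\T.
  \end{equation}

  Under (C1) we take $k_0=0$. Then
  $\abs{T_2^\eps}\le3\norm{\nabla\rho}_1\,\omega_R(\delta)$, and the
  claim follows by integration in $s$.

  Under (C2) we let $k_0$ be a maximum point on $[-\delta,\delta]$ of
  the continuous function $k\mapsto\cE(V+k)$. Consider the part of
  $T_2^\eps$ where $k\ge k_0$, and a partition
  $k_0<k_1<\dots<k_n=\delta$. If $A(V+k)$ is replaced by $A(V+k_j)$ on
  $[k_j,k_{j+1})$, summation by parts turns this part into
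  \[
    \sum_{j=1}^{n-1}\ip[\Big]{A(V+k_j)-A(V+k_{j-1})}
    {\int_{k_j}^\delta\theta(k)\psi_k\,dk}.
  \]
  By (C2) and \eqref{eq:psi}, the absolute value of the sum is at most
  \[
    3\norm{\nabla\rho}_1L_{3N}\,(\delta-k_0)
    \bigl(1+\norm{\nabla V}_1+\cE(V+k_0)\bigr).
  \]
  The error caused by the replacement vanishes with the mesh, by (iii)
  and dominated convergence. The part where $k\le k_0$ is treated in
  the same way, so that
  \[
    \abs{T_2}\le6\delta\norm{\nabla\rho}_1L_{3N}
    \bigl(1+\norm{\nabla V}_1+\cE(V+k_0)\bigr).
  \]
  If $\delta/\ell$ is so small that
  $6\delta\norm{\nabla\rho}_1L_{3N}\le1/N$, the term containing $\cE$
  is absorbed by \eqref{eq:T1}. We conclude by integrating in $s$ and
  using the last estimate in \eqref{eq:V}.
\end{proof}


\section{Uniqueness via a generalized It\^o formula}
\label{sec:uniq}
Uniqueness, existence, and stability will all be deduced from the
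convergence of sequences of the following kind.
\begin{defi}
  \label{def:app}
  A sequence $(X_n,\xi_n)$ of admissible pairs is approximating for
  \eqref{eq:0} if the following conditions hold.
  \begin{itemize}
  \item[\textup{(a)}] $X_n(0)\to X_0$ in $L^1(\Omega\times\T)$, and
    $(X_n)$, $(\xi_n)$ are uniformly integrable on $\Omega_T$.
  \item[\textup{(b)}] $\xi_nX_n\ge0$ and $\xi_n\in\beta(\check X_n)$,
    where $\check X_n-X_n\to0$ in measure on $\Omega_T$.
  \item[\textup{(c)}] There are continuous functions $\sigma_n$,
    converging to $\sigma$ locally uniformly and satisfying
    $\sup_n\abs{\sigma_n(x,r)}\lesssim1+\abs{r}$, with the following
    property. For every bounded family $\Pi$ there are nonnegative
    $e_n\in L^1(\Omega\times(0,T))$, tending to zero in this space,
    such that $(X_n,\xi_n)$ satisfies \eqref{eq:sol} for each
    $\pi\in\Pi$, with $\sigma_n$ in place of $\sigma$ and with
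    $\int_s^te_n\,d\tau$ added to the right-hand side.
  \end{itemize}
\end{defi}

Two functions will be compared by applying to the average of their
Young measures the functional
\[
  \Phi(\nu):=\frac12\iint\zeta(a)\bigl(1-Z_\nu(x,a)^2\bigr)\,dx\,da
  +2\int\theta*G(r)\,d\nu(y,r).
\]
It is quadratic, and its first variation at $\mu$ is the function
\[
  (y,r)\longmapsto-\iint\zeta(a)Z_\mu(x,a)\rho(x-y)S(a-r)\,dx\,da
  +2\,\theta*G(r).
\]
By \eqref{eq:eta}, this function has derivative $\eta_\mu'$ with
respect to $r$. Since all Young measures have the same first marginal,
we obtain
\begin{equation}
  \label{eq:tay}
  \Phi(\nu)-\Phi(\mu)=\int\eta_\mu\,d(\nu-\mu)
  -\frac12\iint\zeta\,(Z_\nu-Z_\mu)^2\,dx\,da.
\end{equation}

\begin{lemma}
  \label{lm:Phi}
  Let $u^1,u^2\in L^1$ and $\nu:=\frac12(\delta_{u^1}+\delta_{u^2})$.
  Then
  \[
    \frac12\norm{u^1-u^2}_1\le\Phi(\nu)\lesssim
    \sum_{i,j}\iint\tilde\rho(y-\bar y)\abs{u^i(y)-u^j(\bar y)}
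    \,dy\,d\bar y+\delta+\frac1N+\sum_i\int_\T G(u^i).
  \]
\end{lemma}
\begin{proof}
  The function $Z_\nu$ is the convolution of $\rho\otimes\theta$ with
  $\chi(y,a):=\frac12\sum_i\sgn(a-u^i(y))$, and $1-\chi^2$ is a.e.\
  the indicator of the region between the graphs of $u^1$ and $u^2$.
  By Jensen's inequality, the first term of $\Phi(\nu)$ is at least
  $\frac12\int_\T\abs[\big]{\int_{u^1}^{u^2}\theta*\zeta\,da}$. By
  \eqref{eq:G},
  \[
    \abs[\bigg]{\int_r^{\bar r}\theta*(1-\zeta)\,da}
    \le\theta*G(r)+\theta*G(\bar r),
  \]
  and the lower bound follows. For the upper bound we write
  \[
    \int_\T\bigl(1-Z_\nu(x,a)^2\bigr)\,dx=\iint\tilde\rho(y-\bar y)
    \bigl(1-S(a-r)S(a-\bar r)\bigr)\,d\nu(y,r)\,d\nu(\bar y,\bar r).
  \]
  The last factor is at most $2$, and it vanishes for $a$ outside an
  interval of length $\abs{r-\bar r}+2\delta$. Finally,
  $\theta*G-G\le\sup G''\lesssim1/N$.
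\end{proof}

Fix $N,\ell,\delta$ as in Proposition~\ref{prop:kato}. Let
$(X^1,\xi^1)$ and $(X^2,\xi^2)$ be two terms of an approximating
sequence, with noise coefficients $\sigma^1,\sigma^2$, and let $e$ be
the sum of their errors in (c) for the family $\Pi=\{\pi_\nu\}$. We
put
\[
  \nu_t:=\tfrac12\bigl(\delta_{X^1(t)}+\delta_{X^2(t)}\bigr),\qquad
  \Sigma(x,a):=-\sum_i\int_\T\rho(x-y)\,\theta(a-X^i(y))\,
  \sigma^i(y,X^i(y))\,dy,
\]
\[
  I:=\frac14\sum_i\ip[\big]{\eta_{\nu}''(X^i)}{\abs{\sigma^i(X^i)}^2}
  -\frac12\iint\zeta\abs{\Sigma}^2\,dx\,da,\qquad
  B:=\frac12\sum_i\ip{\xi^i}{\eta_\nu'(X^i)},
\]
where the time variable is understood in the last three formulas. In
the next result the test measure $\pi_{\nu_t}$ moves with the
solution.

\begin{prop}
  \label{prop:ito}
  There is a continuous local martingale $M$, with $M_0=0$, such that,
  almost surely,
  \[
    \Phi(\nu_t)\le\Phi(\nu_0)
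    +\int_0^t\bigl(\gamma(\nu)+e+I-B\bigr)\,d\tau+M_t
    \qquad\forall t\in[0,T].
  \]
\end{prop}
\begin{proof}
  Let $w=(u^1,u^2)\in L^1\times L^1$ and
  $\mu:=\frac12(\delta_{u^1}+\delta_{u^2})$. By
  Proposition~\ref{prop:kato} and Lemma~\ref{lm:Q}(b),
  \[
    -Q_{\pi_\mu}(\nu_\tau)\le\gamma(\mu)+R_w(\tau),\qquad
    R_w:=\sum_i\varpi\bigl(\norm{\,\abs{X^i-u^i}\wedge1}_1\bigr).
  \]
  Averaging the inequalities in (c) for $X^1$ and $X^2$, with
  $\pi=\pi_\mu$, we get
  \begin{equation}
    \label{eq:froz}
    \begin{split}
      \int\eta_\mu\,d(\nu_t-\nu_s)
      &\le\int_s^t\Bigl(\gamma(\mu)+R_w+e
      -\frac12\sum_i\ip{\xi^i}{\eta_\mu'(X^i)}
      +\frac14\sum_i\ip[\big]{\eta_\mu''(X^i)}{\abs{\sigma^i(X^i)}^2}
      \Bigr)\,d\tau\\
      &\quad+\frac12\sum_i\int_s^t
      \ip{\eta_\mu'(X^i)}{\sigma^i(X^i)}\,dW.
    \end{split}
  \end{equation}
  By \eqref{eq:eta}, $\eta_\mu'$ and $\eta_\mu''$ are bounded and
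  Lipschitz functions of $w$ in the supremum norm. The number
  $\gamma(\mu)$ is also bounded and Lipschitz in $w$, and the
  left-hand side depends on $\eta_\mu$ only through $\eta_\mu'$.
  Therefore \eqref{eq:froz} extends from deterministic $w$ to simple
  $\cF_s$-measurable $w$ and then, by approximation, to
  $w=(X^1(s),X^2(s))$.

  Now take a partition $(t_j)$ of $[0,t]$, use \eqref{eq:froz} on
  $[t_j,t_{j+1}]$ with $\mu=\nu_{t_j}$, and sum over $j$. The paths of
  $X^1$ and $X^2$ are uniformly continuous in $L^1$. Hence, as the mesh
  tends to zero, the sum of the right-hand sides converges in
  probability to
  \[
    \int_0^t\Bigl(\gamma(\nu)+e+I-B
    +\frac12\iint\zeta\abs{\Sigma}^2\Bigr)\,d\tau+M_t,\qquad
    M:=\frac12\sum_i\int_0^\cdot
    \ip{\eta_\nu'(X^i)}{\sigma^i(X^i)}\,dW.
  \]
  By \eqref{eq:tay}, the sum of the left-hand sides is
  \begin{equation}
    \label{eq:qv}
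    \Phi(\nu_t)-\Phi(\nu_0)+\frac12\iint\zeta
    \sum_j\bigl(Z_{\nu_{t_{j+1}}}-Z_{\nu_{t_j}}\bigr)^2\,dx\,da.
  \end{equation}

  It remains to identify the quadratic variation of $Z_\nu(x,a)$ for
  fixed $x$ and $\abs{a}\le2N$. Let $g(y,r):=\rho(x-y)S(a-r)$. For
  small $\eps>0$, Lemma~\ref{lm:lev} applies, with $2N$ in place of
  $N$, both to $G_{2N}'+\eps g'$ and to $G_{2N}'$. Thus $2\eps g$ is
  the difference of two functions $\eta_\pi$, up to a function of $y$.
  For any test measure $\pi$, condition (c) shows that the continuous
  adapted process
  \[
    \int_\T\eta_\pi(X^i)
    -\int_0^\cdot\ip{\eta_\pi'(X^i)}{\sigma^i(X^i)}\,dW
  \]
  is the sum of an absolutely continuous process and a nonincreasing
  one. Consequently $Z_\nu(x,a)=\frac12\sum_i\int_\T g(X^i)$ is a
  continuous semimartingale with martingale part
  $\int_0^\cdot\Sigma(x,a)\,dW$.

  The sum in \eqref{eq:qv} therefore converges to
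  $\int_0^t\abs{\Sigma}^2\,d\tau$ in probability for each $(x,a)$,
  hence in measure with respect to $(\omega,x,a)$, and almost
  everywhere along a subsequence. Fatou's lemma gives the inequality
  for fixed $t$, and continuity extends it to all $t$.
\end{proof}

\begin{thm}
  \label{thm:conv}
  If $(X_n,\xi_n)$ is approximating for \eqref{eq:0}, then there is an
  integral solution $(X,\xi)$ such that
  \begin{equation}
    \label{eq:conv}
    \sup_{t\le T}\E\norm{X_n(t)-X(t)}_1\to0,\qquad
    \sup_{t\le T}\norm{X_n(t)-X(t)}_1\to0\ \text{ in probability}.
  \end{equation}
\end{thm}
\begin{proof}
  We apply Proposition~\ref{prop:ito} to the terms of index $n$ and
  $\bar n$. By $o(1)$ we denote deterministic quantities that vanish
  as $n,\bar n\to\infty$ for fixed $N,\ell,\delta$. By (a),
  \[
    \eps_N:=\frac1N+\sup_n\E\Bigl(\int_\T G_N(X_n(0))
    +\int_0^T\!\!\int_\T G_N(X_n)\Bigr)\to0\qquad\text{as }N\to\infty.
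  \]
  Lemma~\ref{lm:Phi} gives
  $\E\Phi(\nu_0)\lesssim\vartheta(\ell)+\delta+\eps_N+o(1)$, where
  \[
    \vartheta(\ell):=\E\iint\tilde\rho(y-\bar y)
    \abs{X_0(y)-X_0(\bar y)}\,dy\,d\bar y\to0\qquad\text{as }\ell\to0.
  \]

  In the following double integrals, functions with index $i$ are
  evaluated at $y$, functions with index $j$ at $\bar y$, and
  $\tilde\rho$ at $y-\bar y$. Using \eqref{eq:eta}, the sign property
  of $P_0$, the inequality $\xi^iX^i\ge0$, and the oddness of
  $\tilde S$, we find
  \[
    B\ge\frac14\sum_{i,j}\iint\tilde\rho\;
    (\xi^i-\xi^j)\,\tilde S(X^i-X^j).
  \]
  Since $(\xi^i-\xi^j)\tilde S(\check X^i-\check X^j)\ge0$, it follows
  that
  \[
    B^-\le\frac14\sum_{i,j}\iint\tilde\rho\;
    \bigl(\abs{\xi^i}+\abs{\xi^j}\bigr)
    \abs[\big]{\tilde S(X^i-X^j)-\tilde S(\check X^i-\check X^j)}.
  \]
  The last factor is bounded and tends to zero in measure. Thus
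  $\E\int_0^TB^-\,dt=o(1)$, by uniform integrability of $(\xi_n)$.

  Next, we have
  $\iint\zeta\abs{\Sigma}^2=\sum_{i,j}\iint\tilde\rho\;c(X^i,X^j)\,
  \sigma^i(X^i)\cdot\sigma^j(X^j)$. By \eqref{eq:eta},
  Lemma~\ref{lm:P}, and the symmetry of $c$,
  \begin{align*}
    &I-\frac14\sum_{i,j}\iint\tilde\rho\;c(X^i,X^j)
    \abs{\sigma^i(X^i)-\sigma^j(X^j)}^2\\
    &\hspace{4em}\lesssim
    \sum_i\int_\T\frac{1+\abs{X^i}^2}{N}\ind{\abs{X^i}\le5N}
    \lesssim\frac1N+\sum_i\int_\T G(X^i).
  \end{align*}
  Here $0\le c\lesssim1/\delta$, and
  $\tilde\rho(y-\bar y)c(r,\bar r)$ vanishes unless
  $\abs{y-\bar y}\le2\ell$, $\abs{r-\bar r}\le2\delta$, and
  $\abs{r},\abs{\bar r}\le3N$. By \eqref{eq:sig} and the convergence
  of $\sigma_n$, the sum on the left-hand side is at most
  $C_N(\kappa\ell^2/\delta+b_{\ell,\delta})+o(1)$. Here $\kappa=0$ if
  $\sigma$ does not depend on $x$, $\kappa=1$ otherwise, and
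  \[
    b_{\ell,\delta}:=\frac14\sum_{i,j}\iint\tilde\rho\;
    \frac{\abs{X^i-X^j}}{\delta}\,\ind{\abs{X^i-X^j}\le2\delta}.
  \]

  Let $D_{n,\bar n}$ be the supremum of
  $\E\norm{X_n(\tau)-X_{\bar n}(\tau)}_1$ over all stopping times
  $\tau\le T$. Localizing $M$ and using Fatou's lemma and the lower
  bound in Lemma~\ref{lm:Phi}, we arrive at
  \begin{equation}
    \label{eq:D}
    D_{n,\bar n}\lesssim\eps_N+\vartheta(\ell)+\delta
    +C_N\kappa\frac{\ell^2}{\delta}
    +\E\int_0^T\bigl(\gamma(\nu)+C_Nb_{\ell,\delta}\bigr)\,dt+o(1).
  \end{equation}

  The left-hand side does not depend on $\ell$ and $\delta$, so we may
  average over finitely many of their values before letting
  $n,\bar n\to\infty$. We shall use the bounds
  \begin{equation}
    \label{eq:sums}
    \sum_{\delta\text{ dyadic}}b_{\ell,\delta}\le4,\qquad
    \sum_{\ell\text{ dyadic}}\ell^2\,\Gamma_\ell(\nu)^2\lesssim N^2.
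  \end{equation}
  The first one is a geometric series. For the second one,
  $Y_\nu(\cdot,a)=\rho_\ell*f$ with $\abs{f}\le1$ independent of
  $\ell$. Since
  $\sum_\ell\abs{\ell z}^2\abs{\widehat{\rho_1}(\ell z)}^2$ is bounded
  in $z\in\R^d$, Plancherel's theorem gives
  $\sum_\ell\ell^2\norm{\nabla\rho_\ell*f}_2^2\lesssim1$, and the
  Cauchy-Schwarz inequality yields the claim. For $p\ge1$, let
  $\Delta_p:=\{2^{-p-1},\dots,2^{-2p}\}$, a set with $p$ elements.

  If (C1) holds and $\kappa=0$, we average \eqref{eq:D} over
  $\delta\in\Delta_p$ to obtain
  \[
    \limsup_{n,\bar n\to\infty}D_{n,\bar n}
    \lesssim\eps_N+\vartheta(\ell)+2^{-p}
    +C_N\bigl(\ell^{-1}\omega_R(2^{-p})+1/p\bigr).
  \]
  We then let $p\to\infty$, $\ell\to0$, and $N\to\infty$, in this
  order.

  If (C2) holds, we average over the pairs $(\ell,\delta)$ with
  $\ell\in\Delta_q$ and $\ell^2/\delta\in\Delta_p$. Then
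  $\delta\le4^p\ell^2$, so these pairs are allowed when $q$ is large,
  and $\gamma(\nu)\le C_N4^p(\ell+\ell\,\Gamma_\ell(\nu))$. By
  \eqref{eq:sums},
  \[
    \limsup_{n,\bar n\to\infty}D_{n,\bar n}\lesssim\eps_N
    +\sup_{\ell\le2^{-q}}\vartheta(\ell)
    +C_N\bigl(2^{-p}+1/p+4^pq^{-1/2}\bigr).
  \]
  We then let $q\to\infty$, $p\to\infty$, and $N\to\infty$.

  In both cases $D_{n,\bar n}\to0$. Choosing as $\tau$ a first passage
  time gives
  $\P(\sup_t\norm{X_n-X_{\bar n}}_1\ge\eps)\le D_{n,\bar n}/\eps$.
  Hence \eqref{eq:conv} holds for a continuous adapted process
  $X\in L^1(\Omega_T)$ with $X(0)=X_0$.

  It remains to identify the limit. Along a subsequence, $X_n\to X$ in
  $C([0,T];L^1)$ almost surely, and $\xi_n\to\xi$ weakly in
  $L^1(\Omega_T)$, with $\xi$ progressive. If $(\phi_n)$ is uniformly
  bounded and $\phi_n\to\phi$ in measure, then
  $\xi_n\phi_n\to\xi\phi$ weakly. For $(r,b)\in\beta$ we can thus pass
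  to the limit in $(\xi_n-b)\arctan(\check X_n-r)\ge0$. Letting
  $(r,b)$ run over a countable dense subset of $\beta$, we get
  $\xi\in\beta(X)$ by maximality. Finally, fix $\pi$ and $s\le t$. The
  term $\int_s^t\ip{\xi_n}{\eta_\pi'(X_n)}\,d\tau$ converges weakly in
  $L^1(\Omega)$. All other terms of the inequality in (c) converge in
  probability, by Lemma~\ref{lm:Q}(b) and the linear growth of
  $\sigma_n$. By Egorov's theorem, a further subsequence of the latter
  terms converges uniformly on events of probability arbitrarily close
  to one. This yields \eqref{eq:sol}.
\end{proof}

\begin{coroll}
  \label{cor:uniq}
  Two integral solutions with the same initial datum have
  indistinguishable first components.
\end{coroll}
\begin{proof}
  The sequence that alternates between the two solutions is
  approximating, hence convergent.
\end{proof}


\section{Existence}
\label{sec:ex}
In view of Theorem~\ref{thm:conv}, we only have to produce one
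approximating sequence. We first construct a resolvent. Consider the
graph
\[
  \hat A:=\bigl\{(u,f)\in L^1\times L^1:\
  \ip{f}{\eta_\pi'(u)}\ge Q_\pi(u)\text{ for every test measure }\pi
  \bigr\}.
\]
By Lemma~\ref{lm:Q}, it is closed and contains every accretive
extension of $A$.

\begin{lemma}
  \label{lm:red}
  Let $\lambda>0$ and $u,g\in L^1(\T\times(0,1))$, and let $\nu_y$ be
  the law of $u(y,\cdot)$. If
  \[
    \int_0^1\ip[\big]{(g-u)(\cdot,\alpha)}{\eta_\pi'(u(\cdot,\alpha))}
    \,d\alpha\ge\lambda Q_\pi(\nu)
  \]
  for every test measure $\pi$, then
  \[
    \iint\norm{u(\cdot,\alpha)-u(\cdot,\bar\alpha)}_1
    \,d\alpha\,d\bar\alpha
    \le\iint\norm{g(\cdot,\alpha)-g(\cdot,\bar\alpha)}_1
    \,d\alpha\,d\bar\alpha.
  \]
\end{lemma}
\begin{proof}
  We write $u,g$ for the values at $(y,\alpha)$ and $\bar u,\bar g$
  for those at $(\bar y,\bar\alpha)$, and we integrate in all four
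  variables. With $\pi=\pi_\nu$, formula \eqref{eq:eta} and
  Proposition~\ref{prop:kato} give
  \[
    2\int\tilde\rho(y-\bar y)\,(g-u)
    \bigl(\tilde S(u-\bar u)+P_0(u,\bar u)\bigr)
    \ge-\lambda\gamma(\nu).
  \]
  As $\delta\to0$, one has $\gamma(\nu)\to0$ and $\tilde S\to\sgn$. By
  Lemma~\ref{lm:P} and dominated convergence, the term containing
  $P_0$ vanishes as $N\to\infty$, uniformly in $\delta$. Therefore
  $\int\tilde\rho\,(g-u)\sgn(u-\bar u)\ge0$. Adding the same
  inequality with the variables exchanged, we get
  $\int\tilde\rho\,\abs{u-\bar u}\le\int\tilde\rho\,\abs{g-\bar g}$.
  It remains to let $\ell\to0$.
\end{proof}

\begin{prop}
  \label{prop:res}
  The graph $\hat A$ is the only $m$-accretive extension of $A$. Its
  resolvent $J_\lambda:=(\mathrm{Id}+\lambda\hat A)^{-1}$ satisfies
  \[
    \norm{(J_\lambda g-J_\lambda\bar g)^+}_1\le\norm{(g-\bar g)^+}_1,
    \qquad\norm{J_\lambda g}_2\le\norm{g}_2.
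  \]
\end{prop}
\begin{proof}
  Let $(u^1,f^1),(u^2,f^2)\in\hat A$. Applying Lemma~\ref{lm:red} with
  $(u,g)$ equal to $(u^1,u^1+\lambda f^1)$ for $\alpha<1/2$ and to
  $(u^2,u^2+\lambda f^2)$ otherwise, we see that $\hat A$ is
  accretive. Since $\hat A$ is closed, so is the range of
  $\mathrm{Id}+\lambda\hat A$. It is thus enough to show that this
  range contains every $g\in L^\infty$.

  Put $K:=\norm{g}_\infty+1$. The set $\mathscr{Y}$ of Young measures
  carried by $\T\times[-K,K]$ is convex and weakly* compact in the
  dual of $L^1(\T;C([-K,K]))$. The functions
  \[
    \Lambda_\pi(\nu):=\int(r-g(y))\,\eta_\pi'(y,r)\,d\nu(y,r)
    +\lambda Q_\pi(\nu)
  \]
  are affine and continuous on $\mathscr{Y}$, and they depend linearly
  on $\pi$. We claim that some $\nu\in\mathscr{Y}$ satisfies
  $\Lambda_\pi(\nu)\le0$ for all $\pi$.

  If not, by compactness there are $\pi_1,\dots,\pi_n$ such that the
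  compact convex set
  $(\Lambda_{\pi_1},\dots,\Lambda_{\pi_n})(\mathscr{Y})$ does not meet
  $(-\infty,0]^n$. Separating these two sets, we find a combination
  $\pi$ of the $\pi_i$, with nonnegative coefficients, such that
  $\min_{\mathscr{Y}}\Lambda_\pi>0$. Let $h(r):=r/(K^2-r^2)$ and
  $\eps>0$. By the implicit function theorem, the equation
  $\eta_\pi'(u)+\eps h(u)=0$ defines a function $u\in\cD$ with
  $\abs{u}<K$. Lemma~\ref{lm:Q}(a), \eqref{eq:max}, and the
  monotonicity of $h$ yield
  \[
    \Lambda_\pi(\delta_u)\le\ip{u-g+\lambda Au}{\eta_\pi'(u)}
    =-\eps\ip{u-g+\lambda Au}{h(u)}
    \le-\eps\ip{u-g}{h(g)}\le2K\eps\norm{h(g)}_\infty.
  \]
  For small $\eps$ this is a contradiction, and the claim is proved.

  We now apply Lemma~\ref{lm:red} with $u(y,\cdot)$ the quantile
  function of $\nu_y$. Since $g$ does not depend on $\alpha$, neither
  does $u$. Hence $(u,(g-u)/\lambda)\in\hat A$, and $\hat A$ is
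  $m$-accretive. Any $m$-accretive extension of $A$ is maximal among
  accretive graphs and is contained in $\hat A$, so it equals
  $\hat A$.

  Finally, let $g\in L^1$ and $u=J_\lambda g$. Then
  $\ip{g-u}{h'(u)}\ge0$ for every $h$ as in \eqref{eq:const}. By
  convexity $\int h(u)\le\int h(g)$, and letting $h$ increase to $r^2$
  gives the bound in $L^2$. Choosing $h'=S(\cdot-k)$ and letting
  $k\to\pm\infty$ gives $\int u=\int g$. As in \cite{CT}, the first
  inequality then follows from the contractivity of $J_\lambda$ and
  the identity $2r^+=\abs{r}+r$.
\end{proof}

Let $A_\lambda:=(\mathrm{Id}-J_\lambda)/\lambda$ and $\beta_\lambda$
be the Yosida approximations of $\hat A$ and $\beta$, for
$0<\lambda\le1$. Let $T_\lambda$ be the truncation at the levels
$\pm1/\lambda$, and put
$\sigma_\lambda(x,\cdot):=\theta_\lambda*\sigma(x,T_\lambda\,\cdot)$.
Each $\sigma_\lambda$ is continuous and is Lipschitz in its second
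variable, uniformly in the first. The family has uniform linear growth
and converges to $\sigma$ locally uniformly. The regularized equation
is
\begin{equation}
  \label{eq:yos}
  dX_\lambda+A_\lambda X_\lambda\,dt+\beta_\lambda(X_\lambda)\,dt
  =\sigma_\lambda(X_\lambda)\,dW,\qquad X_\lambda(0)=T_\lambda X_0.
\end{equation}
We shall use It\^o's formula for $\int_\T g(X)$, where $X$ is an It\^o
process in $L^2$, $g$ is continuous, and $g'$, $g''$ are bounded and
continuous. It follows from the scalar formula by mollifying $X$ in
space.

\begin{lemma}
  \label{lm:yos}
  Equation \eqref{eq:yos} has a unique strong solution
  $X_\lambda\in L^2(\Omega;C([0,T];L^2))$, and any two such solutions
  with different initial data satisfy \eqref{eq:contr}.
\end{lemma}
\begin{proof}
  For a progressive process $H\in L^2(\Omega_T)$, the equation
  \[
    dX+\bigl(\lambda^{-1}(X-J_\lambda H)+\beta_\lambda(X)\bigr)\,dt
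    =\sigma_\lambda(X)\,dW,\qquad X(0)=T_\lambda X_0,
  \]
  has Lipschitz coefficients in the Hilbert space $L^2$, hence a
  unique solution. Let $\bar X$ correspond to $\bar H$ and $\bar X_0$.
  We apply It\^o's formula to $\int_\T g(X-\bar X)$, where $g$ is a
  smooth convex approximation of $r^+$ with $0\le g'\le1$ and
  $g''\lesssim\eps^{-1}\ind{0<r<\eps}$. The second-order term is
  $O(\eps)$, so in the limit, by Proposition~\ref{prop:res},
  \begin{equation}
    \label{eq:cmp}
    \begin{split}
      &\E\norm{(X-\bar X)^+(t)}_1
      +\frac1\lambda\int_0^t\E\norm{(X-\bar X)^+}_1\,d\tau\\
      &\hspace{4em}\le\E\norm{(X_0-\bar X_0)^+}_1
      +\frac1\lambda\int_0^t\E\norm{(H-\bar H)^+}_1\,d\tau.
    \end{split}
  \end{equation}
  Thus, for fixed $X_0$, the map $H\mapsto X$ is a strict contraction
  for the norm $\int_0^Te^{-2t/\lambda}\E\norm{H}_1\,dt$. It\^o's
  formula for the square of the $L^2$-norm gives
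  \[
    \frac{d}{dt}\E\norm{X}_2^2\le\lambda^{-1}\E\norm{H}_2^2
    +C\bigl(1+\E\norm{X}_2^2\bigr).
  \]
  Hence, for large $c$, the map preserves the set of those $H$ with
  $\E\norm{H(t)}_2^2\le ce^{ct}$ for a.e.\ $t$. This set is complete,
  by Fatou's lemma, and the fixed point solves \eqref{eq:yos}.
  Uniqueness and \eqref{eq:contr} follow from \eqref{eq:cmp} with
  $H=X$ and $\bar H=\bar X$.
\end{proof}

\begin{lemma}
  \label{lm:app}
  Let $\xi_\lambda:=\beta_\lambda(X_\lambda)$. Along any sequence
  $\lambda\to0$, the pairs $(X_\lambda,\xi_\lambda)$ are approximating
  for \eqref{eq:0}.
\end{lemma}
\begin{proof}
  For $u\in L^1$ one has $(J_\lambda u,A_\lambda u)\in\hat A$, hence
  $\ip{A_\lambda u}{G'(J_\lambda u)}\ge0$ by \eqref{eq:const}. Since
  $G''\ge3/N$ on $[-2N,2N]$, it follows that
  \begin{equation}
    \label{eq:gap}
    \ip{A_\lambda u}{G'(u)}
    \ge\frac1\lambda\ip{u-J_\lambda u}{G'(u)-G'(J_\lambda u)}
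    \ge\frac{3}{N\lambda}\int_{\{\abs{u}\le N\}}
    \bigl(\abs{u-J_\lambda u}\wedge1\bigr)^2.
  \end{equation}
  We apply It\^o's formula to $\int_\T G(X_\lambda)$. By \eqref{eq:G},
  $G''\abs{\sigma_\lambda}^2\lesssim1/N+G$ and
  $\xi_\lambda G'(X_\lambda)\ge
  \abs{\xi_\lambda}\ind{\abs{X_\lambda}\ge N}$. Gronwall's lemma
  therefore gives
  \begin{equation}
    \label{eq:ap}
    \begin{split}
      &\sup_{t\le T}\E\int_\T G(X_\lambda(t))
      +\E\int_0^T\!\!\int_{\{\abs{X_\lambda}\ge N\}}\abs{\xi_\lambda}
      +\E\int_0^T\ip{A_\lambda X_\lambda}{G'(X_\lambda)}\,dt\\
      &\hspace{4em}\lesssim\frac1N+\E\int_\T G(X_0).
    \end{split}
  \end{equation}
  The right-hand side tends to zero as $N\to\infty$, so $(X_\lambda)$
  is uniformly integrable. The same holds for $(\xi_\lambda)$, because
  $\beta_\lambda$ is bounded on $[-N,N]$ uniformly in $\lambda$. This
  proves (a). Condition (b) holds with
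  $\check X_\lambda:=X_\lambda-\lambda\xi_\lambda$.

  The measure of $\{\abs{X_\lambda}>N\}$ is small for large $N$,
  uniformly in $\lambda$. Hence \eqref{eq:gap} and \eqref{eq:ap} imply
  that $X_\lambda-J_\lambda X_\lambda\to0$ in measure on $\Omega_T$.
  For $\pi$ in a bounded family, the convexity of $\eta_\pi$, the
  definition of $\hat A$, and Lemma~\ref{lm:Q}(b) give
  \[
    \ip{A_\lambda X_\lambda}{\eta_\pi'(X_\lambda)}
    \ge\ip{A_\lambda X_\lambda}{\eta_\pi'(J_\lambda X_\lambda)}
    \ge Q_\pi(J_\lambda X_\lambda)\ge Q_\pi(X_\lambda)-e_\lambda,
  \]
  where $e_\lambda:=\varpi\bigl(
  \norm{\,\abs{X_\lambda-J_\lambda X_\lambda}\wedge1}_1\bigr)$ is
  bounded and tends to zero in measure. Condition (c) now follows from
  It\^o's formula for $\int_\T\eta_\pi(X_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Existence and the convergence of $X_\lambda$ follow from
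  Lemma~\ref{lm:app} and Theorem~\ref{thm:conv}, and uniqueness is
  Corollary~\ref{cor:uniq}. Inequality \eqref{eq:contr} is obtained
  from Lemma~\ref{lm:yos} by passing to the limit with
  \eqref{eq:conv}. The statement on the extension of $A$ is
  Proposition~\ref{prop:res}.
\end{proof}

\begin{rmk}
  Whenever an $m$-accretive realization of $A$ in $L^1$ is already
  known, for instance through entropy solutions, it coincides with
  $\hat A$. The process $X$ is then the limit of the Yosida
  approximations of that realization.
\end{rmk}


\section{Dependence on the data}
\label{sec:dep}
The following result is a theorem of Trotter-Kato type in which
convergence of the operators has to be checked on smooth functions
only. The bounds in (C1), (C2), and \eqref{eq:sig} need not be uniform
along the sequence.
\begin{thm}
  \label{thm:TK}
  Let $(A_n,\sigma_n)$ and $(A,\sigma)$ satisfy the assumptions of
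  \S\ref{ssec:ass}. Suppose that $A_nv\to Av$ in $L^1$, uniformly for
  $v$ in compact subsets of $\cD$, and that $\sigma_n\to\sigma$
  locally uniformly, with
  $\sup_n\abs{\sigma_n(x,r)}\lesssim1+\abs{r}$. If $X_{0,n}\to X_0$ in
  $L^1(\Omega,\cF_0;L^1)$, then the corresponding integral solutions
  converge in the sense of \eqref{eq:conv}.
\end{thm}
\begin{proof}
  Let $(X_n,\xi_n)$ be the solutions. We write \eqref{eq:sol} for the
  test measure \eqref{eq:const} with $h=G_N$. Localization and
  Gronwall's lemma give \eqref{eq:ap} for $(X_n,\xi_n)$, without the
  third term and with $X_{0,n}$ on the right-hand side. Condition (a)
  of Definition~\ref{def:app} follows as before, and (b) holds with
  $\check X_n=X_n$. Replacing $A_n$ by $A$ changes $Q_\pi$ by at most
  \[
    \pi(\cD)\sup_{v\in\operatorname{supp}\pi}\norm{A_nv-Av}_1,
  \]
  which gives (c). We conclude by Theorem~\ref{thm:conv} and
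  Corollary~\ref{cor:uniq}.
\end{proof}


\section{Examples}
\label{sec:exa}
We check the hypotheses for a local and a nonlocal class of operators.
Both satisfy
\begin{equation}
  \label{eq:str}
  \ip{Av-Aw}{\sgn(v-w)}\ge0\qquad\forall v,w\in\cD,
\end{equation}
which implies accretivity. Since \eqref{eq:str} and all other
hypotheses are preserved by sums, the examples can be added freely. In
particular, Theorem~\ref{thm:TK} with $A_n=A-\frac1n\Delta$ shows that
their integral solutions are vanishing viscosity limits.

\begin{prop}
  Let $F:\R\times\R^d\to\R^d$ be locally Lipschitz and monotone in its
  second variable. Then $Av:=-\dv F(v,\nabla v)$ satisfies
  \emph{(i)--(iii)} and \emph{(C1)}. It satisfies \emph{(C2)} if, for
  all $R>0$, all $p\in\R^d$, and almost all $r\in[-R,R]$,
  \begin{equation}
    \label{eq:F}
    \abs{\partial_rF(r,p)}\le
    C_R\bigl(1+\abs{p}+(F(r,p)-F(r,0))\cdot p\bigr).
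  \end{equation}
\end{prop}
\begin{proof}
  By monotonicity and local Lipschitz continuity,
  \[
    \ip{Av-Aw}{S(v-w)}\ge
    -C_{v,w}\int_\T S'(v-w)\abs{v-w}\,\abs{\nabla(v-w)}.
  \]
  The right-hand side vanishes as $\delta\to0$, by dominated
  convergence, and this proves \eqref{eq:str}. If $v_n\to v$ in $\cD$,
  then $(Av_n)$ is bounded in $L^\infty$ and converges to $Av$ in the
  sense of distributions, whence (iii). The remaining claims follow
  from the identities
  \begin{gather*}
    \ip{A(v+k)-Av}{\psi}
    =\int_\T\bigl(F(v+k,\nabla v)-F(v,\nabla v)\bigr)\cdot\nabla\psi,\\
    \cE(v)=\int_\T\bigl(F(v,\nabla v)-F(v,0)\bigr)\cdot\nabla v.
    \qedhere
  \end{gather*}
\end{proof}

Condition \eqref{eq:F} holds, so that space-dependent noise is
allowed, for each of the fluxes
\[
  f(r)+D(r)p+b(p),\qquad
  \frac{\abs{r}\,p}{\sqrt{r^2+\abs{p}^2}},\qquad
  g(r)e^{\abs{p}^2}p,\qquad
  \bigl(1+\abs{p}^2\bigr)^{q(r)/2-1}p.
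\]
Here all coefficients are locally Lipschitz, the matrix $D$ is
positive semidefinite, $b$ is monotone, $g>0$, and $q\ge1$. The second
flux is that of the relativistic heat equation.

\begin{prop}
  Let $b\in C^2(\R^2)$ be nondecreasing in its first variable and
  nonincreasing in the second, and let $\mu$ be a positive Borel
  measure on $\T\setminus\{0\}$. Assume either that
  $\int\abs{z}\,d\mu<\infty$, or that $\int\abs{z}^2\,d\mu<\infty$ and
  $b(r,r)=0$ for all $r$. Then
  \[
    Av(x):=\int\bigl(b(v(x),v(x+z))-b(v(x-z),v(x))\bigr)\,\mu(dz)
  \]
  satisfies \emph{(i)--(iii)}, \emph{(C1)}, and \emph{(C2)}.
\end{prop}
\begin{proof}
  With $B_z(x):=b(v(x),v(x+z))$, the integrand equals
  $B_z(x)-B_z(x-z)$. For $v$ in a bounded subset of $\cD$, one has
  $\nabla B_z=O(1)$ in the first case. In the second case
  $\nabla B_z=O(\abs{z})$, because $\partial_1b+\partial_2b$ vanishes
  on the diagonal. Thus $A$ is well defined, and (iii) follows by
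  dominated convergence. For bounded $\psi$,
  \[
    \ip{Av}{\psi}=\int\!\!\int_\T
    B_z(x)\bigl(\psi(x)-\psi(x+z)\bigr)\,dx\,\mu(dz).
  \]
  Let $\psi=\sgn(v-w)$. If $\psi(x)>\psi(x+z)$, then $v(x)\ge w(x)$
  and $v(x+z)\le w(x+z)$, and the opposite case is symmetric. The
  monotonicity of $b$ then gives \eqref{eq:str}.

  Finally, if $\norm{v}_\infty\le R$ and $\abs{k}\le1$, replacing $v$
  by $v+k$ changes $B_z(x)$ by at most $C_R\abs{k}$ in the first case,
  and by at most $C_R\abs{k}\abs{v(x)-v(x+z)}$ in the second. Both
  (C1) and (C2) now follow from H\"older's inequality and the bound
  $\norm{\phi-\phi(\cdot+z)}_p\le\abs{z}\norm{\nabla\phi}_p$, used
  with $p=1$ and $p=\infty$.
\end{proof}

The first case covers nonlocal conservation laws of pair-interaction
type. The second one contains $(-\Delta)^s\phi(v)$ for every
$s\in(0,1)$ and every nondecreasing $\phi\in C^2(\R)$.

\begin{rmk}
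  \label{rmk:no}
  Accretivity alone is not enough, as the following variant of a known
  example (cf.\ \cite{vNW}) shows. Let $d=1$, let $W$ be a real Wiener
  process, and let $f\in L^1\setminus L^2$ be positive with integral
  one. If $dX+\partial_xX\,dt=f\,dW$, $X(0)=0$, had an $L^1$-valued
  weak solution, then $X(1)$ would be Gaussian, and
  \[
    \E\norm{X(1)}_1\ge\E\norm{\rho_\ell*X(1)}_1
    \eqsim\norm{\rho_\ell*f}_2\to\infty\qquad\text{as }\ell\to0,
  \]
  contradicting Fernique's theorem. The map
  $u\mapsto f\cdot u\bigl(\int_0^\cdot f\bigr)$ is an isometric
  isomorphism of $L^1$ that sends $1$ to $f$. Conjugating $\partial_x$
  with it produces a linear $m$-accretive operator for which
  \eqref{eq:0}, with $\beta=0$ and $\sigma=1$, has no weak solution in
  $L^1$.
\end{rmk}

\end{document}
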